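\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Open Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\AH}{\mathrm{AH}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\area}{area}

\title[A Short Proof of the Variational Principle]{A Short Proof of the Variational Principle for Domino Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohn, Kenyon, and Propp proved that the height function of a random domino tiling of a large region is close to the unique maximizer of an explicit entropy integral, and that the same integral counts the tilings near any other profile. We give a short, self-contained proof of their theorem, including the formula for the entropy. The exact solution of the dimer model on the torus is replaced by two elementary inequalities for a single matrix. The argument uses no concentration estimates, edge probabilities, or Gibbs measures.
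\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of results}

Join two adjacent cells of the square grid and you have a \emph{domino}. The number of ways to tile a large region by dominos depends strongly on the shape of the region. Its logarithm, per domino, tends to about $0.58$ for squares \cite{Ka,TF}, but only to about $0.35$ for Aztec diamonds \cite{EKLP}. Cohn, Kenyon, and Propp \cite{CKP} explained the discrepancy. A tiling can be viewed as a surface, each tilt of the surface carries a certain entropy, and almost all tilings lie near the surface whose total entropy is largest.

The possible tilts form the set $\Delta=\{(s,t):|s|+|t|\le2\}$. For $(s,t)\in\Delta$, define $\kappa\in[0,1]$ by $2\cos\pi\kappa=\cos(\pi t/2)-\cos(\pi s/2)$, and put
\begin{equation}\label{pdef}
p_a=\frac\kappa2+\frac t4,\quad
p_b=\frac\kappa2-\frac t4,\quad
p_c=\frac{1-\kappa}2-\frac s4,\quad
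p_d=\frac{1-\kappa}2+\frac s4 .
\end{equation}
The \emph{local entropy} is
\begin{equation}\label{entdef}
\ent(s,t)=\frac1\pi\bigl(L(\pi p_a)+L(\pi p_b)+L(\pi p_c)+L(\pi p_d)\bigr),
\end{equation}
where $L(\theta)=-\int_0^\theta\log|2\sin\tau|\,d\tau$ is the Lobachevsky function.

In this article we give a new proof of the theorem of \cite{CKP}, stated below as Theorem~\ref{main}. Our starting point is that the partition function of the torus never has to be evaluated. It is enough to bound it from below, which takes only the triangle inequality and an average. The matching upper bound follows from the Cauchy--Binet formula, and it holds for \emph{all} boundary conditions on a square at once.

Apart from the correspondence between tilings and height functions, we assume only textbook results: Jensen's formula, the Cauchy--Binet formula, Pick's theorem, the Arzel\`a--Ascoli theorem, and the theorems of Rademacher, Lebesgue, and Vitali (for the last three see \cite{EG}).

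\subsection{Earlier work}

The proof in \cite{CKP} starts from Kasteleyn's four-term formula for the torus. It controls Riemann sums near the zeros of a polynomial, computes edge probabilities and their variances, and passes from the torus to the plane with the concentration inequalities of \cite{CEP}. Gorin's book \cite{G} presents the theory for lozenges, and Kuchumov \cite{Ku1,Ku2} treats periodic graphs and multiply-connected regions. Sheffield \cite{S} and Lammers and Tassy \cite{LT} prove much more general theorems by way of Gibbs measures. Krieger, Menz, and Tassy \cite{KMT} showed, for graph homomorphisms, that an extension theorem can replace concentration. These general methods do not evaluate the entropy, and \cite{KMT} does not prove uniqueness.

Several of our ingredients are borrowed. The four weights, the reduction to small, nearly planar pieces, and the use of maxima and minima of height functions come from \cite{CKP}. Our rounding and patching steps play the role of the extension theorem in \cite{KMT}. The Legendre duality between the entropy and the function $F$ below is due to Kenyon, Okounkov, and Sheffield \cite{KOS}. Regularizing a determinant is a standard device for $L^2$-invariants \cite{Lu}, our averaging step is an instance of an inequality of Mahler \cite{Mah}, and the pigeonhole argument over boundary conditions appears in \cite{P}. The calculation in Section~\ref{entsec} combines the triangle formula of Cassaigne and Maillot \cite{Mai}, which Vandervelde \cite{V} extended to quadrilaterals, with the concavity used by Rivin \cite{R}.

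Uniqueness of the maximizer needs more care than it receives in \cite{CKP}, because $\ent$ vanishes on $\partial\Delta$ and so is not strictly concave there. This difficulty was resolved by De Silva and Savin \cite{DS}. We include a short argument and claim no novelty for it.

What we believe to be new is the route through Propositions~\ref{upper} and~\ref{lower} to the local count in Theorem~\ref{local}.

\subsection{Height functions}

Color the cells of the grid as a checkerboard, and direct each edge so that the black cell is on its left. The sides of each cell then form a directed cycle. At each lattice point, two opposite edges point in and the other two point out. There is a unique $\rho\colon\Z^2\to\Z/4\Z$ that vanishes at the origin and increases by $1$ along every edge, and it is invariant under translation by $2\Z^2$.

A \emph{region} is a union of closed cells. A \emph{height function} on a region is an integer-valued function $h$ on its lattice points such that
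\[
h\equiv\rho\pmod 4\qquad\text{and}\qquad -3\le h(v)-h(u)\le1\ \text{ for each edge }u\to v .
\]
Thus every increment is $1$ or $-3$, and each cell has exactly one side with increment $-3$. Laying a domino across each such side covers every cell once, although dominos may protrude from the region. For a simply-connected region, this gives the usual bijection \cite{T} between tilings and height functions with fixed boundary values, all of whose boundary increments are $1$. (Other normalizations of the heights differ from ours by an additive constant.)

The definition shows that the maximum $h\vee h'$ and minimum $h\wedge h'$ of two height functions are height functions. We measure distances in the sup norm $\|\cdot\|$. Heights at opposite corners of a cell differ by $2$, so walking along diagonals and at most one edge gives
\begin{equation}\label{lip}
|h(u)-h(v)|\le2\|u-v\|+1
\end{equation}
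whenever $u$ and $v$ lie in a lattice square on which $h$ is defined.

\subsection{The variational principle}

Let $R^*\subset\R^2$ be the compact set bounded by a piecewise smooth, simple closed curve, let $\Omega$ be its interior, and let $h_b\colon\partial R^*\to\R$. We write $\AH$ for the set of \emph{asymptotic height functions}: the continuous functions on $R^*$ that equal $h_b$ on $\partial R^*$ and are locally $2$-Lipschitz in $\Omega$. We assume that $\AH$ is non-empty, and give it the uniform metric. Each $g\in\AH$ is differentiable almost everywhere with $\nabla g\in\Delta$, and we set
\[
\Ent(g)=\frac1{\area(R^*)}\iint_\Omega\ent(\nabla g)\,dx\,dy .
\]
One could impose the Lipschitz condition at boundary points as well. This restricts $h_b$, but for such $h_b$ it yields the same set $\AH$, as one sees by cutting a segment at its first and last points on $\partial R^*$.

Let $R_n$ be a sequence of finite, simply-connected, tileable regions with boundary heights $b_n$, and let $H_n$ be the set of height functions on $R_n$ that extend $b_n$. We assume that, for some sequence $\delta_n\to0$,
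\begin{enumerate}
\item[(A1)] $R_n/n$ and $R^*$ coincide outside the $\delta_n$-neighborhood of $\partial R^*$, and
\item[(A2)] the set $\{(v/n,b_n(v)/n):v\in\partial R_n\cap\Z^2\}$ is within Hausdorff distance $\delta_n$ of the graph of $h_b$.
\end{enumerate}
Condition (A2) is the notion of approximation used in \cite{CKP}. Condition (A1) spells out that $R_n/n$ fills $R^*$ and is not a thin strip that follows its boundary. We do not require $R_n/n\subset R^*$.

For $h\in H_n$ and $g\in\AH$, let $d(h,g)$ be the maximum of $|h(v)/n-g(v/n)|$ over the lattice points of $R_n\cap nR^*$. (Any other lattice point of $R_n$ is within $o(n)$ of $\partial R_n$, so $b_n$ fixes its height up to $o(n)$.) The entropy per domino of the tilings near $g$ is
\[
E_n(g,\delta)=\frac2{\area(R_n)}\log\#\{h\in H_n:d(h,g)\le\delta\}.
\]

\begin{thm}[Cohn, Kenyon, and Propp]\label{main}
Under these assumptions the following hold.
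\begin{enumerate}
\item For every $g\in\AH$,
\[
\lim_{\delta\to0}\liminf_{n\to\infty}E_n(g,\delta)=\lim_{\delta\to0}\limsup_{n\to\infty}E_n(g,\delta)=\Ent(g).
\]
\item There is a unique $f\in\AH$ that maximizes $\Ent$.
\item For each $\eps>0$ there is an $r<1$ such that, for all large $n$, a uniformly random $h\in H_n$ satisfies $d(h,f)>\eps$ with probability at most $r^{n^2}$. Moreover, $(2/\area(R_n))\log\#H_n\to\Ent(f)$.
\end{enumerate}
\end{thm}

This is Theorem~1.1 of \cite{CKP}, together with the sharper forms given there as Theorems~1.3 and~4.3.

\subsection{Sketch of proof}\label{sketch}

Given $\lambda=(\lambda_1,\lambda_2)\in\R^2$, define four weights
\begin{equation}\label{weights}
a=e^{2\lambda_2},\qquad b=e^{-2\lambda_2},\qquad c=e^{-2\lambda_1},\qquad d=e^{2\lambda_1},
\end{equation}
and let
\[
P(z,w)=az+\frac bz+i\Bigl(cw+\frac dw\Bigr),\qquad
F(\lambda)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|P(e^{i\theta},e^{i\phi})|\,d\theta\,d\phi .
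\]

A \emph{boundary condition} $\beta$ on an $m\times m$ lattice square is the restriction of a height function to the boundary of the square. We write $Z(\beta)$ for the number of its extensions to the square. Its \emph{tilt} $q(\beta)=(s,t)$ is given, in coordinates that make the square $[0,m]^2$, by
\[
s=\frac1{m^2}\sum_{y=0}^{m-1}\bigl(\beta(m,y)-\beta(0,y)\bigr),\qquad
t=\frac1{m^2}\sum_{x=0}^{m-1}\bigl(\beta(x,m)-\beta(x,0)\bigr).
\]
A height function $k$ on the plane is \emph{$m$-periodic} if its increments are invariant under translation by $m\Z^2$. In that case let $\beta$ be its boundary condition on $[0,m]^2$. Then $k$ stays within a bounded distance of the linear function with gradient $q(\beta)$, and so $q(\beta)\in\Delta$ by \eqref{lip}.

The proof rests on three propositions, which are proved in Sections~\ref{detsec} and~\ref{entsec} independently of the sections before them.

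\begin{prop}\label{upper}
Fix $\lambda$. As $m\to\infty$ through even values, uniformly over all boundary conditions $\beta$ on an $m\times m$ square,
\[
\frac2{m^2}\log Z(\beta)\le F(\lambda)-\lambda\cdot q(\beta)+o(1).
\]
\end{prop}

\begin{prop}\label{lower}
Fix $\lambda$. For each even $m\ge4$ there is an $m$-periodic height function whose boundary condition $\beta$ on $[0,m]^2$ satisfies
\[
\frac2{m^2}\log Z(\beta)\ge F(\lambda)-\lambda\cdot q(\beta)-O(1/m).
\]
\end{prop}

\begin{prop}\label{dual}
The function $\ent$ is continuous on $\Delta$ and zero on $\partial\Delta$, and
\begin{equation}\label{young}
\ent(q)+\lambda\cdot q\le F(\lambda)\qquad(q\in\Delta,\ \lambda\in\R^2).
\end{equation}
For each $q$ in the interior of $\Delta$ there is a $\lambda=\lambda(q)$ for which equality holds at $q$ and at no other point of $\Delta$. Moreover, $\lambda(0)=0$.
\end{prop}

Proposition~\ref{lower} does not say what the tilt of $\beta$ is, but the other two propositions force it towards $q$ when $\lambda=\lambda(q)$. Because $\beta$ is periodic, copies of the square fit together and can be filled independently, and every surface obtained in this way stays close to a plane. This is why no concentration estimate is needed. In Section~\ref{combsec} we use this construction to count the extensions of any nearly planar boundary condition. In Section~\ref{proofsec} we cover $R^*$ by small squares on which a given $g$ is nearly planar.

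\section{Analytic Results}

\begin{lem}\label{concave}
The local entropy has the following properties.
\begin{enumerate}
\item $\ent(q)<\ent(0)$ for $q\ne0$.
\item $\ent(q)=\inf_\lambda\,(F(\lambda)-\lambda\cdot q)$ for all $q\in\Delta$. In particular, $\ent$ is concave.
\item If $2\ent((q_1+q_2)/2)=\ent(q_1)+\ent(q_2)$, then $\ent(q_1)=\ent(q_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the case $\lambda=0$ of Proposition~\ref{dual}, which also gives (2) for interior $q$. For $q\in\partial\Delta$, take $0<\tau<1$ and $\lambda=\lambda(\tau q)$. Then $\ent(0)\le F(\lambda)=\ent(\tau q)+\tau\lambda\cdot q$, so $\lambda\cdot q\ge0$ by (1). Hence $F(\lambda)-\lambda\cdot q\le\ent(\tau q)$, and we let $\tau\to1$.

In (3), let $q$ be the midpoint. If $q\in\partial\Delta$, then $q_1,q_2\in\partial\Delta$ and both entropies are zero. Otherwise, the hypothesis forces equality in \eqref{young} at both $q_1$ and $q_2$ for $\lambda=\lambda(q)$, so $q_1=q_2$.
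\end{proof}

\begin{lem}\label{unique}
At most one element of $\AH$ maximizes $\Ent$.
\end{lem}

\begin{proof}
Recall that two Lipschitz functions have the same gradient almost everywhere on the set where they are equal. Let $f_1$ and $f_2$ be maximizers. Comparing them with $(f_1+f_2)/2$ and using parts (2) and (3) of Lemma~\ref{concave}, we find that $\ent(\nabla f_1)=\ent(\nabla f_2)$ almost everywhere.

For a rational number $r$, let $g\in\AH$ be the pointwise median of $f_1$, $f_2$, and $r$. It is constant on the open set $O_r$ where $r$ lies strictly between $f_1$ and $f_2$, and elsewhere it equals $f_1$ or $f_2$. Thus, almost everywhere, $\ent(\nabla g)$ equals $\ent(0)$ on $O_r$ and equals $\ent(\nabla f_1)=\ent(\nabla f_2)$ off $O_r$. Since $g$ cannot improve on $f_1$ or $f_2$, Lemma~\ref{concave}(1) gives $\nabla f_1=\nabla f_2=0$ almost everywhere on $O_r$. The sets $O_r$ cover $\{f_1\ne f_2\}$, so $\nabla f_1=\nabla f_2$ almost everywhere in $\Omega$. As the boundary values agree, $f_1=f_2$.
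\end{proof}

\begin{lem}\label{collar}
For each $\eps>0$ there is an $r>0$ such that, for all large $n$, all $h\in H_n$, and all $g\in\AH$, we have $|h(v)/n-g(v/n)|\le\eps$ whenever $v/n\in R^*$ is within $r$ of $\partial R^*$.
\end{lem}

\begin{proof}
Let $y$ be a point of $\partial R^*$ nearest to $v/n$, so that $|g(v/n)-h_b(y)|\le2r$. Suppose $\delta_n\le r$. By (A2), a shortest lattice path from $v$ to $\partial R_n$ has at most $4rn$ edges. It stays in $R_n$, so its endpoint $v'$ satisfies $|h(v)-b_n(v')|\le12rn$. By (A2) again, $b_n(v')/n$ is within $r$ of $h_b(y')$ for some $y'$ with $\|y'-y\|\le6r$. The total error is at most $15r+|h_b(y)-h_b(y')|$, and $h_b$ is uniformly continuous.
\end{proof}

\begin{lem}\label{compact}
The space $\AH$ is compact. If $h_n\in H_n$ is given for infinitely many $n$, then there is a $g\in\AH$ such that $d(h_n,g)\to0$ along a subsequence.
\end{lem}

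\begin{proof}
Elements of $\AH$ are locally $2$-Lipschitz in $\Omega$, and any two differ by at most $4r$ within distance $r$ of $\partial R^*$. Hence $\AH$ is compact by the Arzel\`a--Ascoli theorem. By (A1), \eqref{lip}, and Lemma~\ref{collar}, the same theorem gives a subsequence of the normalized $h_n$ that converges, uniformly on compact subsets of $\Omega$, to a locally $2$-Lipschitz function $g$. Lemma~\ref{collar} shows that $g$ has boundary values $h_b$ and that the convergence is uniform up to the boundary.
\end{proof}

\section{Combinatorial Results}\label{combsec}

We begin by rounding Lipschitz functions to height functions.

\begin{lem}\label{round}
Let $U$ be a region, and suppose that $\varphi$ is $2$-Lipschitz on the $2\times2$ square centered at each lattice point of $U$. Then some height function on $U$ is everywhere within $7$ of $\varphi$.
\end{lem}

\begin{proof}
Put $\psi(u)=\varphi(u)$ if $u$ has even coordinate sum. If $u$ has odd coordinate sum, with edges $v,v'\to u$ and $u\to w,w'$, put
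\[
\psi(u)=\max\{\varphi(v)-3,\ \varphi(v')-3,\ \varphi(w)-1,\ \varphi(w')-1\}.
\]
Among these four neighbors, the values of $\varphi$ differ by at most $4$ for the opposite pairs $v,v'$ and $w,w'$, and by at most $2$ for the other pairs. It follows that every increment of $\psi$ along an edge lies in $[-3,1]$. Also $|\psi-\varphi|\le3$. Now round $\psi(u)$ down to the nearest integer congruent to $\rho(u)$. The new increments lie in the open interval $(-7,5)$ and are $1$ modulo $4$, so they equal $1$ or $-3$.
\end{proof}

\begin{lem}\label{exists}
Let $g\in\AH$ and $\delta>0$. For all large $n$, some $h\in H_n$ satisfies $d(h,g)\le\delta$.
\end{lem}

\begin{proof}
Take $r$ from Lemma~\ref{collar} with $\eps=\delta/2$. Let $U$ be the union of the cells that contain a point $nx$ with $x\in R^*$ at distance at least $r$ from $\partial R^*$. For large $n$, the region $U$ lies in the interior of $R_n$, and Lemma~\ref{round} gives a height function $G$ on $U$ within $7$ of $ng(\cdot/n)$. Choose any $h_0\in H_n$ and a multiple $C$ of $4$ in $[\delta n/2+7,\,\delta n/2+11]$. Define
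\[
h=\bigl(h_0\vee(G-C)\bigr)\wedge(G+C)\ \text{ on }U,\qquad h=h_0\ \text{ elsewhere.}
\]
By Lemma~\ref{collar}, $|h_0-G|\le C$ on $\partial U$, so $h=h_0$ there and $h\in H_n$. Finally, $d(h,g)\le\delta/2+18/n$.
\end{proof}

The next theorem is the local form of the variational principle.

\begin{thm}\label{local}
Given $q\in\Delta$ and $\gamma>0$, there is an $\eps>0$ with the following property. If $M$ is even and sufficiently large, and $\beta$ is a boundary condition on an $M\times M$ square $Q$ that is within $\eps M$ of an affine function $A$ with gradient $q$, then
\[
\Bigl|\frac2{M^2}\log Z(\beta)-\ent(q)\Bigr|\le2\gamma .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{concave}(2), some $\mu$ satisfies $F(\mu)-\mu\cdot q<\ent(q)+\gamma$. Since $\|q(\beta)-q\|\le2\eps$, the upper bound follows from Proposition~\ref{upper} when $\eps$ is small.

The lower bound is trivial if $q\in\partial\Delta$, because then $\ent(q)=0$. So suppose that $\eta=2-\|q\|_1$ is positive. Take $\eps<\eta/4$ so small that
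\begin{equation}\label{epschoice}
(1-4\eps/\eta)^2\ent(q)>\ent(q)-\gamma .
\end{equation}

Apply Proposition~\ref{lower} with $\lambda=\lambda(q)$, obtaining periodic height functions $k_m$ with boundary conditions $\beta_m$ and tilts $q_m\in\Delta$. Let $q'$ be a limit point of the $q_m$. Comparing Propositions~\ref{upper} and~\ref{lower} gives
\[
F(\lambda)-\lambda\cdot q'\le F(\mu)-\mu\cdot q'\qquad\text{for every }\mu\in\R^2 .
\]
The infimum of the right side is $\ent(q')$. Thus equality holds in \eqref{young} at $q'$, and so $q'=q$. Therefore $q_m\to q$, and we can fix $m$ such that
\begin{equation}\label{mchoice}
\|q_m-q\|_1\le\eps\qquad\text{and}\qquad\frac2{m^2}\log Z(\beta_m)\ge\ent(q)-\frac\gamma2 .
\end{equation}
For large $M$, adding a suitable multiple of $4$ to $k_m$ gives a height function $k$ with $|k-A|\le\eps M$ throughout $Q$.

We now patch $k$ into an arbitrary extension $h$ of $\beta$. Let $D(x)=M/2-\|x-x_0\|$, where $x_0$ is the center of $Q$. The two functions $A\pm(\eta D-\eps M-7)$ are $2$-Lipschitz on the plane. Round them to height functions $G_\pm$ by Lemma~\ref{round}, and set
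\[
h'=\bigl(k\vee(h\wedge G_-)\bigr)\wedge(h\vee G_+).
\]
On $\partial Q$ we have $G_+\le h\le G_-$, so $h'$ extends $\beta$. Wherever $\eta D\ge2\eps M+14$ we have $G_-\le k\le G_+$, so $h'=k$. Thus $h'$ agrees with $k$ on a square of side $(1-4\eps/\eta)M-O(1)$.

This square contains $(1-4\eps/\eta)^2M^2/m^2-O(M)$ of the $m\times m$ blocks with corners in $m\Z^2$. The interior of each block can be refilled independently in $Z(\beta_m)$ ways. Together with \eqref{epschoice} and \eqref{mchoice}, this gives
\[
\frac2{M^2}\log Z(\beta)\ge\ent(q)-\frac{3\gamma}2-O(1/M).\qedhere
\]
\end{proof}

\section{Proof of the Variational Principle}\label{proofsec}

\begin{proof}[Proof of Theorem~\textup{\ref{main}(1)}]
Fix $g\in\AH$ and $\gamma,\delta>0$. Almost every $x\in\Omega$ is both a point of differentiability of $g$ and a Lebesgue point of $\ent(\nabla g)$. For such an $x$, let $\eps_x$ be given by Theorem~\ref{local} for $\nabla g(x)$ and $\gamma$. Every sufficiently small closed square $S\subset\Omega$ centered at $x$, of side $\ell$, has three properties:
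\begin{itemize}
\item $\ell\le\delta/4$;
\item on $S$, the function $g$ is within $\eps_x\ell/3$ of its tangent plane at $x$;
\item the mean of $\ent(\nabla g)$ over $S$ is within $\gamma$ of $\ent(\nabla g(x))$.
\end{itemize}
By Vitali's covering theorem, finitely many disjoint squares $S_j$ of this kind cover all of $\Omega$ except for an area less than $\gamma$. Write $x_j$ and $\ell_j$ for their centers and sides, and let $Q_j$ be a largest lattice square of even side inside $nS_j$. Its side is $M_j=n\ell_j-O(1)$. For large $n$, condition (A1) shows that the $Q_j$ lie in the interior of $R_n$ and that at most $2\gamma n^2$ cells of $R_n$ lie outside them.

Call two elements of $H_n$ \emph{equivalent} if they differ only in the interiors of the $Q_j$. A class is determined by which side of each outside cell has increment $-3$, so there are at most $4^{2\gamma n^2}$ classes. The difference of two height functions changes by at most $4$ along an edge, so equivalent functions differ by at most $2\max_jM_j\le\delta n/2$.

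Let $\delta'$ be the smallest of $\delta/2$ and the numbers $\eps_{x_j}\ell_j/3$. If $d(h,g)\le\delta'$ and $n$ is large, then Theorem~\ref{local} applies to $h$ on each $\partial Q_j$. The logarithm of the size of the class of $h$ is therefore
\[
\sum_j\log Z(h|_{\partial Q_j})=\sum_j\frac{M_j^2}2\bigl(\ent(\nabla g(x_j))+O(\gamma)\bigr)=\frac{\area(R_n)}2\bigl(\Ent(g)+O(\gamma)\bigr),
\]
where the implied constants depend only on $\area(R^*)$. Summing over the classes gives
\[
E_n(g,\delta')\le\Ent(g)+O(\gamma).
\]
On the other hand, Lemma~\ref{exists} provides an $h$ with $d(h,g)\le\delta'$, and its whole class lies within $\delta$ of $g$. Hence
\[
E_n(g,\delta)\ge\Ent(g)-O(\gamma).
\]
Since $\gamma$ and $\delta$ are arbitrary and $E_n(g,\cdot)$ is non-decreasing, (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}(2)} and \textup{(3)}]
If $g'\in\AH$ is within $\delta/2$ of $g$, then $E_n(g',\delta/2)\le E_n(g,\delta)$, and so $\Ent(g')\le\limsup_nE_n(g,\delta)$ by (1). Letting $\delta\to0$ shows that $\Ent$ is upper semicontinuous. It attains its maximum by Lemma~\ref{compact}, and the maximizer $f$ is unique by Lemma~\ref{unique}.

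Let $B$ be the compact set of elements of $\AH$ at distance at least $\eps$ from $f$. By (1) and (2), for each $g\in B$ there is a $\delta_g>0$ with $\limsup_nE_n(g,\delta_g)<\Ent(f)$. Cover $B$ by finitely many of the open balls with center $g$ and radius $\delta_g/2$. For large $n$, every $h\in H_n$ with $d(h,f)>\eps$ satisfies $d(h,g)\le\delta_g$ for one of these centers $g$. Indeed, by Lemma~\ref{compact} a sequence of exceptions would have a limit point in $B$ outside all the balls.

The number of such $h$ is thus at most $\exp(\frac12\area(R_n)(\Ent(f)-\gamma))$ for some fixed $\gamma>0$. By (1), $\#H_n\ge\exp(\frac12\area(R_n)(\Ent(f)-o(1)))$, which proves the probability bound. In particular, $(2/\area(R_n))\log\#H_n=E_n(f,\eps)+o(1)$ for every $\eps>0$, and the last assertion follows from (1).
\end{proof}

\section{Determinants}\label{detsec}

Fix $\lambda$. Give a domino the weight $a$, $b$, $c$, or $d$ from \eqref{weights} according as its black cell is on the right, left, top, or bottom. The weight of a set of dominos is the product of their weights.

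\begin{lem}\label{flux}
Let $m$ be even, and let $h$ be a height function on an $m\times m$ square with boundary condition $\beta$. The set of dominos of $h$ that lie inside the square has weight $\exp(\frac12m^2\lambda\cdot q(\beta)+O(m))$.
\end{lem}

\begin{proof}
Let $N_a,\dots,N_d$ count these dominos by type, and let $q(\beta)=(s,t)$. As one moves up a vertical grid line, the height changes alternately by $+1$ and $-1$, with an extra $+4$ for each $a$-domino crossed and an extra $-4$ for each $b$-domino. Summing over the lines gives $m^2t=4(N_a-N_b)+O(m)$. In the same way, $m^2s=4(N_d-N_c)+O(m)$. The logarithm of the weight is $2\lambda_1(N_d-N_c)+2\lambda_2(N_a-N_b)$.
\end{proof}

For even $m\ge4$, index the cells of the $m\times m$ torus by $(\Z/m\Z)^2$. Let $K_m$ be the matrix taking functions on the black cells to functions on the white cells by
\[
(K_m\varphi)(x,y)=a\varphi(x+1,y)+b\varphi(x-1,y)+ic\,\varphi(x,y+1)+id\,\varphi(x,y-1).
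\]
If $z^m=w^m=1$, then $K_m$ sends $z^xw^y$ to $P(z,w)z^xw^y$. Taking one such function for each pair $\pm(z,w)$ gives an orthogonal basis on the cells of either color, with all norms equal. Hence the singular values of $K_m$ are the numbers $|P(z,w)|$, one for each pair, and for $\eps\ge0$,
\begin{equation}\label{spectrum}
\log\det(K_mK_m^*+\eps^2I)=\frac12\sum_{z^m=w^m=1}\log\bigl(|P(z,w)|^2+\eps^2\bigr).
\end{equation}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\textup{\ref{lower}}]
Let $W$ be the sum of the weights of all tilings of the torus. The non-zero terms in the expansion of $\det K_m$ correspond to these tilings, and their moduli are the weights. So $W\ge|\det K_m|$. The same inequality holds if we replace $a,b,c,d$ in $K_m$ by $a\zeta,b/\zeta,c\omega,d/\omega$ with $|\zeta|=|\omega|=1$. Thus, by \eqref{spectrum} for the modified matrix,
\[
\log W\ge\frac12\sum_{z^m=w^m=1}\log|P(\zeta z,\omega w)| .
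\]
Averaging over $\zeta$ and $\omega$ gives $\log W\ge\frac12m^2F(\lambda)$.

Each tiling of the torus lifts to the plane. The lift has an $m$-periodic height function that vanishes at the origin, and the restriction of this function to $[0,m]^2$ determines the tiling. At most $2^{4m}$ boundary conditions occur. By Lemma~\ref{flux}, one of them satisfies
\[
W\le2^{4m}Z(\beta)\exp\bigl(\tfrac12m^2\lambda\cdot q(\beta)+O(m)\bigr).\qedhere
\]
\end{proof}

\subsection{The upper bound}

Let $\beta$ be a boundary condition on an $m\times m$ square $Q$, with $m$ even. It determines which dominos cross $\partial Q$. Let $V$ be the set of cells of $Q$ that these dominos leave uncovered, so that $Z(\beta)$ is the number of tilings of $V$. Place $Q$ in the torus of side $m+2$, and write $K=K_{m+2}$. The rows and columns indexed by $V$ form a square submatrix $K_V$, obtained from $K$ by deleting $j=O(m)$ rows and $j$ columns.

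The following lemma is Kasteleyn's \cite{Ka}. We recall the standard proof.

\begin{lem}\label{kast}
The sum of the weights of the tilings of $V$ is $|\det K_V|$.
\end{lem}

\begin{proof}
We must show that all non-zero terms of the determinant have the same argument. View tilings as matchings of the centers of the cells. Two tilings differ by shifting dominos around disjoint cycles, so consider one such cycle, of length $2l$. The cells it encloses do not touch $\partial Q$. They therefore belong to $V$ and are matched among themselves, so their number $\nu$ is even. By Pick's theorem the cycle bounds $\nu+l-1$ unit faces.

The alternating product of the phases $1$ and $i$ around each face is $-1$, so the alternating product around the cycle is $(-1)^{\nu+l-1}=(-1)^{l-1}$. This cancels the sign of the cyclic permutation of length $l$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{upper}}]
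Fix $\eps>0$. By the Cauchy--Binet formula, $\det(KK^*+\eps^2I)$ is the sum of the squared moduli of the maximal minors of the matrix $(K\mid\eps I)$. One of these minors is $\pm\eps^j\det K_V$, so
\[
\eps^{2j}|\det K_V|^2\le\det(KK^*+\eps^2I).
\]
Let $F_\eps$ be the mean of the \emph{continuous} function $\frac12\log(|P|^2+\eps^2)$ over $|z|=|w|=1$. After normalization, the sum in \eqref{spectrum} is a Riemann sum for $F_\eps$. Since $j=O(m)$, Lemmas~\ref{flux} and~\ref{kast} give
\[
\log Z(\beta)+\tfrac12m^2\lambda\cdot q(\beta)=\log|\det K_V|+O(m)\le\tfrac12m^2\bigl(F_\eps+o(1)\bigr),
\]
uniformly in $\beta$. By monotone convergence, $F_\eps\to F(\lambda)$ as $\eps\to0$.
\end{proof}

\section{The Entropy}\label{entsec}

It remains to prove Proposition~\ref{dual}. We first compute $F$. With $X=izw$ and $Y=iz/w$, we have
\[
zP(z,w)=(b+cX)+(d-aX)Y,
\]
and $(X,Y)$ is uniformly distributed on the unit torus when $(z,w)$ is. Jensen's formula says that the mean of $\log|u+vY|$ over $|Y|=1$ is $\log\max(|u|,|v|)$. Hence
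\begin{equation}\label{jensen}
\pi F(\lambda)=\int_0^\pi\max\bigl(\log|b+ce^{i\tau}|,\ \log|d-ae^{i\tau}|\bigr)\,d\tau .
\end{equation}
In particular, $F$ is finite. Note also that $L(\pi-\theta)=-L(\theta)$, because the mean of $\log|1-Y|$ is zero.

\begin{lem}\label{triangle}
Let $r_1,r_2>0$ and $\alpha_1,\alpha_2\ge0$, with $\theta=\alpha_1+\alpha_2\le\pi$. Then
\[
\alpha_1\log r_1+\alpha_2\log r_2+L(\alpha_1)+L(\alpha_2)-L(\theta)\le\int_0^\theta\log|r_1+r_2e^{i\tau}|\,d\tau .
\]
For each $\theta\in(0,\pi)$, equality holds for exactly one pair $(\alpha_1,\alpha_2)$, namely the one with $r_1/\sin\alpha_1=r_2/\sin\alpha_2$. This common ratio equals $|r_1+r_2e^{i\theta}|/\sin\theta$.
\end{lem}

\begin{proof}
By continuity we may assume $0<\theta<\pi$. For fixed $\theta$, the left side has first derivative $\log(r_1\sin\alpha_2/(r_2\sin\alpha_1))$ with respect to $\alpha_1$, and second derivative $-\sin\theta/(\sin\alpha_1\sin\alpha_2)<0$. Consider the triangle with sides $r_1$, $r_2$, and $|r_1+r_2e^{i\theta}|$, in which the angle opposite the third side is $\pi-\theta$. By the law of sines, the unique maximum occurs when $\alpha_1$ and $\alpha_2$ are the angles opposite $r_1$ and $r_2$, and then the three ratios in the statement agree.

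Now let $\theta$ vary, with these angles as functions of $\theta$. Since $\alpha_1'+\alpha_2'=1$, the derivative of the left side is
\[
\alpha_1'\log\frac{r_1}{2\sin\alpha_1}+\alpha_2'\log\frac{r_2}{2\sin\alpha_2}+\log(2\sin\theta)=\log|r_1+r_2e^{i\theta}| .
\]
Both sides of the inequality tend to $0$ with $\theta$, so the maximum equals the integral.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{dual}}]
Let $q=(s,t)\in\Delta$. The four numbers in \eqref{pdef} sum to $1$ and depend continuously on $q$. Since $\cos\pi\kappa$ is the average of $\cos(\pi|t|/2)$ and $\cos(\pi-\pi|s|/2)$, we have
\[
|t|/2\le\kappa\le1-|s|/2 .
\]
Both inequalities are strict in the interior of $\Delta$, and both are equalities on $\partial\Delta$. So in the interior all four numbers are positive. On the boundary two of them vanish and the other two sum to $1$, whence $\ent(q)=0$. We also have
\begin{equation}\label{sinsin}
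2\sin\pi p_a\sin\pi p_b=\cos\frac{\pi t}2-\cos\pi\kappa=\cos\frac{\pi s}2+\cos\pi\kappa=2\sin\pi p_c\sin\pi p_d .
\end{equation}

By \eqref{pdef} and \eqref{weights}, $\lambda\cdot q=p_a\log a+p_b\log b+p_c\log c+p_d\log d$. Put $\theta=\pi(p_b+p_c)$. Apply Lemma~\ref{triangle} to $b,c$ with angles $\pi p_b,\pi p_c$, and to $d,a$ with angles $\pi p_d,\pi p_a$. When we add the results, the terms $L(\theta)$ and $L(\pi-\theta)$ cancel. Substituting $\pi-\tau$ for $\tau$ in the second integral and using \eqref{jensen}, we obtain
\begin{equation}\label{chain}
\pi\bigl(\ent(q)+\lambda\cdot q\bigr)\le\int_0^\theta\log|b+ce^{i\tau}|\,d\tau+\int_\theta^\pi\log|d-ae^{i\tau}|\,d\tau\le\pi F(\lambda).
\end{equation}
This proves \eqref{young}.

Now let $q$ be interior. By \eqref{sinsin}, there is a $C>0$ such that
\[
(a,b,c,d)=C\,(\sin\pi p_a,\ \sin\pi p_b,\ \sin\pi p_c,\ \sin\pi p_d)
\]
satisfies $ab=cd=1$. These weights have the form \eqref{weights}, and this defines $\lambda(q)$. For $q=0$ they all equal $1$, so $\lambda(0)=0$.

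For these weights, Lemma~\ref{triangle} shows that the first inequality in \eqref{chain} is an equality, and that
\[
|b+ce^{i\theta}|=C\sin\theta=|d-ae^{i\theta}| .
\]
On $[0,\pi]$ the function $|b+ce^{i\tau}|$ is strictly decreasing and $|d-ae^{i\tau}|$ is strictly increasing. Hence the second inequality in \eqref{chain} is an equality for this value of $\theta$ and for no other. Any tilt that gives equality in \eqref{young} must therefore have the same $\theta\in(0,\pi)$. By the uniqueness in Lemma~\ref{triangle} it then has the same $p_a,p_b,p_c,p_d$, so it equals $q$.
\end{proof}

\section{Remarks and Open Problems}

The smoothness of $\partial R^*$ was used only to ensure that this curve has area zero, so that (A1) controls the area of $R_n$. Theorem~\ref{main} therefore holds for every simple closed curve of area zero.

The numbers $p_a,p_b,p_c,p_d$ entered our proof only as angles. Their interpretation as edge probabilities on the torus is a separate result of \cite{CKP}, which we neither use nor reprove.

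Section~\ref{detsec} depends on the square grid mainly through Kasteleyn's sign rule and Fourier analysis. We expect it to carry over to other periodic, bipartite planar graphs, but we have not worked out the details. Our use of Vitali's theorem also gives no rate of convergence, although the error in Proposition~\ref{lower} is only $O(1/m)$.

\begin{prob}
For polygonal regions, what error term for $\log\#H_n$ can be obtained from the two inequalities of Section~\textup{\ref{detsec}}?
\end{prob}

\begin{thebibliography}{EKLP}

\bibitem[CEP]{CEP} H.~Cohn, N.~Elkies, and J.~Propp, \emph{Local statistics for random domino tilings of the Aztec diamond}, Duke Math. J. \textbf{85} (1996), 117--166.

\bibitem[CKP]{CKP} H.~Cohn, R.~Kenyon, and J.~Propp, \emph{A variational principle for domino tilings}, J. Amer. Math. Soc. \textbf{14} (2001), 297--346; corrected version, arXiv:math/0008220.

\bibitem[DS]{DS} D.~De Silva and O.~Savin, \emph{Minimizers of convex functionals arising in random surfaces}, Duke Math. J. \textbf{151} (2010), 487--532.

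\bibitem[EKLP]{EKLP} N.~Elkies, G.~Kuperberg, M.~Larsen, and J.~Propp, \emph{Alternating-sign matrices and domino tilings}, J. Algebraic Combin. \textbf{1} (1992), 111--132 and 219--234.

\bibitem[EG]{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem[G]{G} V.~Gorin, \emph{Lectures on Random Lozenge Tilings}, Cambridge University Press, 2021.

\bibitem[Ka]{Ka} P.~W.~Kasteleyn, \emph{The statistics of dimers on a lattice, I}, Physica \textbf{27} (1961), 1209--1225.

\bibitem[KOS]{KOS} R.~Kenyon, A.~Okounkov, and S.~Sheffield, \emph{Dimers and amoebae}, Ann. of Math. \textbf{163} (2006), 1019--1056.

\bibitem[KMT]{KMT} A.~Krieger, G.~Menz, and M.~Tassy, \emph{Deducing a variational principle with minimal a priori assumptions}, arXiv:1910.01042.

\bibitem[Ku1]{Ku1} N.~Kuchumov, \emph{Limit shapes for the dimer model}, arXiv:1712.08396.

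\bibitem[Ku2]{Ku2} N.~Kuchumov, \emph{A variational principle for domino tilings of multiply-connected domains}, arXiv:2110.06896.

\bibitem[LT]{LT} P.~Lammers and M.~Tassy, \emph{Macroscopic behavior of Lipschitz random surfaces}, arXiv:2004.15025.

\bibitem[Lu]{Lu} W.~L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem[Mah]{Mah} K.~Mahler, \emph{On some inequalities for polynomials in several variables}, J. London Math. Soc. \textbf{37} (1962), 341--344.

\bibitem[Mai]{Mai} V.~Maillot, \emph{G\'eom\'etrie d'Arakelov des vari\'et\'es toriques et fibr\'es en droites int\'egrables}, M\'em. Soc. Math. France \textbf{80} (2000).

\bibitem[P]{P} J.~Propp, \emph{Dimers and dominoes}, arXiv:1405.2615.

\bibitem[R]{R} I.~Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. \textbf{139} (1994), 553--580.

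\bibitem[S]{S} S.~Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005).

\bibitem[TF]{TF} H.~N.~V.~Temperley and M.~E.~Fisher, \emph{Dimer problem in statistical mechanics---an exact result}, Phil. Mag. \textbf{6} (1961), 1061--1063.

\bibitem[T]{T} W.~P.~Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly \textbf{97} (1990), 757--773.

\bibitem[V]{V} S.~Vandervelde, \emph{A formula for the Mahler measure of $axy+bx+cy+d$}, J. Number Theory \textbf{100} (2003), 184--202.

\end{thebibliography}

\end{document}
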